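\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=25mm,vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\longleftrightarrow}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title{A short proof of the existence of a tricritical point for the Blume-Capel model on $\ZZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gunaratnam, Krachun and Panagiotis that the phase transition of the Blume-Capel model on $\ZZ^d$ is discontinuous when the crystal field $\Delta$ is very negative, and continuous for $\Delta\geq-\log 2$ in $d\geq 3$ and for $\Delta\geq-\log 4$ in $d=2$. The main simplification is in $d=2$. There, a square-root trick for boundary conditions, deduced from an inequality of GHS type, replaces the Russo-Seymour-Welsh theory, the quadrichotomy and the Lee-Yang theorem. Discontinuity follows from Gaussian domination, without Pirogov-Sinai theory, and continuity in $d\geq 3$ from a count of trifurcations in a finite box.
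\end{abstract}

\section{Introduction}

Fix $d\geq 2$. For a finite set $U\subset\ZZ^d$, write $E_U$ for the set of nearest-neighbour edges with at least one endpoint in $U$. The Blume-Capel model has two parameters, an inverse temperature $\beta>0$ and a crystal field $\Delta\in\RR$. Under a boundary condition $\eta\in\{-1,0,1\}^{\ZZ^d}$, it gives to $\sigma\in\{-1,0,1\}^U$ the probability
\[
\mu^\eta_{U}[\sigma]=\frac{1}{Z^\eta_U}\exp\Big(\beta\sum_{xy\in E_U}\sigma_x\sigma_y+\Delta\sum_{x\in U}\sigma_x^2\Big),
\]
where $\sigma$ is extended by $\eta$ outside $U$. Expectations are written $\langle\cdot\rangle^\eta_U$, and the parameters are added as subscripts when needed. The superscripts $+$, $-$ and $0$ stand for constant boundary conditions, and $\mu^+$ is the limit of $\mu^+_U$ as $U\uparrow\ZZ^d$. The magnetisation and the critical point are
\[
m(\beta)=\langle\sigma_0\rangle^+_{\beta,\Delta},\qquad \beta_c=\beta_c(\Delta)=\inf\{\beta>0: m(\beta)>0\}.
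\]

The model goes back to Blume \cite{Blu} and Capel \cite{Cap}, and is a standard example of a system whose phase transition changes order. One expects $m(\beta_c)$ to be positive below a tricritical value of $\Delta$ and to vanish above it. Gunaratnam, Krachun and Panagiotis \cite[Theorem 1.2]{GKP} showed that both regimes occur. The purpose of this article is to give a short proof of their theorem, with the same thresholds.

\begin{thm}\label{thm: main}
Let $d\geq 2$. Set $\Delta^+(2)=-\log 4$ and $\Delta^+(d)=-\log 2$ for $d\geq 3$. Then $0<\beta_c(\Delta)<\infty$ for all $\Delta$, and there exists $\Delta^-(d)\leq\Delta^+(d)$ such that
\begin{itemize}
\item[(i)] if $\Delta<\Delta^-(d)$, then $\langle\sigma_0\rangle^+_{\beta_c(\Delta),\Delta}\geq 1/2$;
\item[(ii)] if $\Delta\geq\Delta^+(d)$, then $\langle\sigma_0\rangle^+_{\beta_c(\Delta),\Delta}=0$.
\end{itemize}
\end{thm}

In \cite{GKP}, discontinuity is taken from Pirogov-Sinai theory \cite{BS}. Continuity in $d\geq 3$ is obtained by passing to an Ising model on a larger graph, and applying the infrared bound together with Raoufi's extension \cite{Rao} of the theorem of Aizenman, Duminil-Copin and Sidoravicius \cite{ADS}. The planar case is by far the longest. It requires a Russo-Seymour-Welsh theory and a renormalisation of crossing probabilities, modelled on \cite{DT}, followed by a Lee-Yang theorem. Later work has extended the off-critical theory to more general spins \cite{PV,GKPPS,EHL}. Continuity has also been proved for the random cluster model with $1<q<2$ in $d\geq 3$ \cite{WY}, using an inequality that degenerates at $q=2$. We are not aware of a second proof of the planar case of Theorem~\ref{thm: main}.

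Our planar argument rests on one estimate. Suppose that $m(\beta)>0$, and split the boundary of a large domain into $N$ parts. In the wired random cluster representation, the usual square-root trick shows that a central box is connected to one specified part with high probability. For $\Delta\geq-\log 4$, we show that this stays true when \emph{only that part is wired and the rest is free} (Proposition~\ref{prop: sqrt}). In the plane, reflected copies of a single open crossing enclose a much larger domain. Hence a crossing extends to the next scale with high probability, even under free boundary conditions. Each scale leaves room for two attempts, so crossing probabilities tend to $1$. This gives a finite-volume criterion for order which survives a small decrease of $\beta$, and therefore $\beta>\beta_c$.

To our knowledge, Proposition~\ref{prop: sqrt} and this use of it are new, but the ingredients have clear precedents. The four-copy argument is Ellis and Monroe's proof \cite{EM} of the GHS inequality \cite{GHS}, and its validity for $\Delta\geq-\log 4$ was found by Ellis, Monroe and Newman \cite{EMN}. Reflecting a lowest crossing goes back to \cite{Rus,SW}, and fully open boxes serve as seeds in \cite{BGN}. Comparisons between wired and weaker boundary conditions are central to Bodineau's work on slab percolation \cite{Bod}.

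The other two parts shorten known arguments. For (i), we derive a Peierls bound from Gaussian domination, an idea of Bricmont and Fontaine \cite{BF}. For $d\geq 3$, we keep the Ising representation used in \cite{GKP}, which is Griffiths' decomposition of a spin \cite{Gri}, and condense the argument of \cite{ADS}. Working with four sources at once removes the need for infinite-volume currents and for the classification of Gibbs measures.

\begin{rem}
We use no result of \cite{GKP}. Apart from the Griffiths, FKG and Holley inequalities and their standard consequences, we quote only Gaussian domination, the switching lemma, and a lemma on boundaries of subsets of $\ZZ^d$. Each is stated where it is used. We do not reprove the further results of \cite{GKP} on the decay of correlations and, as there, the uniqueness of the tricritical point is not addressed.
\end{rem}

\subsection{Paper organisation}

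Section~\ref{sec: tools} collects the basic tools. Part (i) of Theorem~\ref{thm: main} is proved in Section~\ref{sec: disc}, and part (ii) for $d\geq 3$ in Section~\ref{sec: 3d}. In Section~\ref{sec: sqrt} we establish the square-root trick, which we apply in Section~\ref{sec: 2d} to prove part (ii) for $d=2$.

\section{Basic tools}\label{sec: tools}

We write $|x|$ for the supremum norm, $\Lambda_n(x)=\{y\in\ZZ^d:|y-x|\leq n\}$ and $\Lambda_n=\Lambda_n(0)$. The set $\partial U$ consists of the vertices outside $U$ that have a neighbour in $U$.

\subsection{Standard facts}

The Griffiths and FKG inequalities hold for every $\Delta$, see \cite[Chapter 4]{GJ}. They have the same consequences as for the Ising model \cite[Chapters 3 and 6]{FV}.

By FKG, $\mu^\eta_U$ is stochastically increasing in $\eta$. On local events, $\mu^+_U$ converges to $\mu^+$ as $n\to\infty$, uniformly over $U\supset\Lambda_n$. The measure $\mu^+$ is translation invariant, dominates every Gibbs measure, and has trivial tail. In particular it is ergodic, and for every local event $\mathcal A$,
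\begin{equation}\label{eq: mixing}
\lim_{n\to\infty}\ \sup_{\mathcal B}\big|\mu^+[\mathcal A\cap\mathcal B]-\mu^+[\mathcal A]\,\mu^+[\mathcal B]\big|=0,
\end{equation}
where $\mathcal B$ ranges over the events determined by the spins outside $\Lambda_n$.

By the Griffiths inequalities, for $\eta\geq 0$ any two products of spins have non-negative means and non-negative covariance. Thus for such a product $f$, the mean $\langle f\rangle^0_U$ increases with $U$ to a limit $\langle f\rangle^0$, and $\langle f\rangle^0\leq\langle f\rangle^+\leq\langle f\rangle^+_U$. The function $m$ is non-decreasing and right-continuous. It is bounded by the magnetisation of the Ising model, which is the limit $\Delta\to\infty$, and so $\beta_c>0$.

\subsection{Gaussian domination for the plus measure}

Orient the edges, and put $\nabla_e f=f_y-f_x$ for $e=(x,y)$.

\begin{lem}\label{lem: GD}
For all $\beta,\Delta$ and every finitely supported real function $g$ on the edges,
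\begin{equation}\label{eq: GD}
\Big\langle\exp\Big(\sum_e g_e\nabla_e\sigma\Big)\Big\rangle^+\leq\exp\Big(\frac1{2\beta}\sum_e g_e^2\Big).
\end{equation}
\end{lem}

\begin{proof}
Fr\"ohlich, Simon and Spencer \cite[Theorem 2.1]{FSS} proved \eqref{eq: GD} for the interaction $\beta\sum\sigma_x\sigma_y$ on a torus of even side length $L$, with an arbitrary compactly supported single-site measure. It therefore holds for the Blume-Capel measure $\nu_{L,h}$ on the torus with a magnetic field $h$. It suffices to show that $\nu_{L,h}\to\mu^+$ when $h=L^{-1/2}$ and $L\to\infty$.

Identify the torus with a box $\Lambda$, and let $M=\sum_{x\in\Lambda}\sigma_x$. We have $\nu_{L,0}\geq e^{-CL^{d-1}}\mu^+_\Lambda$ for a constant $C=C(\beta,d)$. By convexity of $h\mapsto\log\nu_{L,0}[e^{hM}]$ and Jensen's inequality,
\[
h\,\nu_{L,h}[M]\geq\log\nu_{L,0}[e^{hM}]\geq h\langle M\rangle^+_\Lambda-CL^{d-1}\geq hmL^d-CL^{d-1}.
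\]
Hence every subsequential limit is a Gibbs measure under which each spin has mean at least $m$. Since it is dominated by $\mu^+$, it equals $\mu^+$.
\end{proof}

\subsection{The dilute random cluster model}\label{sec: drc}

This representation and its monotonicity are due to Graham and Grimmett \cite{GG}, see also \cite[Section 2]{GKP}. It is needed only in Sections~\ref{sec: sqrt} and \ref{sec: 2d}.

Consider a finite graph with couplings $J_e\geq 0$ and two kinds of vertices. An \emph{ordinary} vertex has a spin in $\{-1,0,1\}$ with weight $e^{\Delta\sigma_x^2}$, and an \emph{Ising} vertex has a spin in $\{-1,1\}$. Given the spins, put $\psi_x=\sigma_x^2$, and open each edge $xy$ with $\sigma_x=\sigma_y\neq 0$ independently with probability $1-e^{-2J_{xy}}$. Let $\omega$ be the resulting edge configuration. The pair $(\sigma,\omega)$ has weight
\[
\prod_x e^{\Delta\psi_x}\prod_{xy}e^{-J_{xy}\psi_x\psi_y}\big(e^{2J_{xy}}-1\big)^{\omega_{xy}},
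\]
under the constraint that open edges join equal non-zero spins. An \emph{open cluster} is a component of $\omega$ in $\{\psi=1\}$. Two properties can be read from this formula.
\begin{itemize}
\item Given $(\psi,\omega)$, the open clusters carry independent uniform signs.
\item (Markov property.) Condition on the \emph{configuration off $U$}, meaning $\psi$ outside $U$ and $\omega$ on the edges with no endpoint in $U$. What remains is a model of the same form, in which each open cluster of the configuration off $U$ is merged into one Ising vertex, and the other vertices outside $U$ are deleted.
\end{itemize}

\begin{lem}\label{lem: mon}
The law of $\omega$ is positively associated and stochastically increasing in $J$.
\end{lem}

\begin{proof}
Given $\psi$, the configuration $\omega$ is FK-Ising percolation with couplings $J^\psi_{xy}=J_{xy}\psi_x\psi_y$. This is positively associated and increasing in $J^\psi$ \cite[Chapter 3]{Grim}. It is therefore enough to prove both assertions for the law of $\psi$. The weight of $\psi$ is proportional to $(2e^\Delta)^{\sum_x\psi_x}\zeta(J^\psi)$, where $\zeta$ is the Ising partition function of the graph. By the Griffiths inequalities, all first and second derivatives of $\log\zeta$ are non-negative. So for $J\leq K$,
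\[
\zeta(K^{\psi\vee\psi'})\,\zeta(J^{\psi\wedge\psi'})\geq\zeta(K^{\psi'}\vee J^\psi)\,\zeta(K^{\psi'}\wedge J^\psi)\geq\zeta(K^{\psi'})\,\zeta(J^\psi).
\]
This is Holley's condition, and for $J=K$ it is the FKG lattice condition.
\end{proof}

For $U\subset\ZZ^d$ finite and $A\subset U^c$, let $\varphi^A_U$ be the law of $(\psi,\omega)$ in the following model. The vertices of $U$ are ordinary, and $A$ is merged into one Ising vertex. The edges of $E_U$ with both endpoints in $U\cup A$ have coupling $\beta$, and all other edges are closed. The free and wired measures are $\varphi^0_U=\varphi^\emptyset_U$ and $\varphi^1_U=\varphi^{\partial U}_U$. Writing $\conn$ for connection by an open path, we have $\varphi^1_U[x\conn\partial U]=\langle\sigma_x\rangle^+_U$.

\begin{cor}\label{cor: comp}
Let $U\subset\Lambda$ be finite and $D\subset\Lambda^c$. Condition $\varphi^D_\Lambda$ on the configuration off $U$, and let $A$ be empty or contained in one open cluster of this configuration. Then the conditional law of $\omega$ on $E_U$ dominates $\varphi^A_U$ and is dominated by $\varphi^1_U$.
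\end{cor}

\begin{proof}
Use the Markov property and Lemma~\ref{lem: mon}. We obtain $\varphi^A_U$ by setting some couplings to zero. We obtain $\varphi^1_U$ by restoring the deleted edges and joining the outside vertices by couplings that tend to infinity.
\end{proof}

In particular $\varphi^0_U$ increases with $U$. Moreover, let $U_1,\dots,U_k\subset\Lambda$ be disjoint, and let $\mathcal A_i$ be an increasing event depending on the edges with both endpoints in $U_i$. Then
\begin{equation}\label{eq: indep}
\varphi^D_\Lambda[\text{no $\mathcal A_i$ occurs}]\leq\prod_{i=1}^k\big(1-\varphi^0_{U_i}[\mathcal A_i]\big).
\end{equation}

\section{Discontinuity via Gaussian domination}\label{sec: disc}

We show that at low temperature the magnetisation cannot take values in $(0,1/2)$. We will twice use the following observation. If $\mu^+$-almost surely there is no infinite path of non-zero spins, then $m=0$. Indeed, reversing all spins in the component of the origin in $\{\sigma\neq 0\}$ then preserves $\mu^+$.

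\begin{prop}\label{prop: gap}
There exists $\beta_0=\beta_0(d)$ such that for all $\beta\geq\beta_0$ and $\Delta\in\RR$, either $m\geq 1/2$, or $m=0$ and $\langle\sigma_0^2\rangle^+\leq 1/4$.
\end{prop}

\begin{proof}
Call an edge \emph{broken} if its endpoints have different spins. Let $F$ be a finite set of edges. Apply \eqref{eq: GD} with $g=\pm\beta$ on $F$ and $g=0$ elsewhere, use Markov's inequality, and sum over the choices of signs. This gives
\begin{equation}\label{eq: peierls}
\mu^+[\text{all edges of $F$ are broken}]\leq\delta^{|F|},\qquad\delta=2e^{-\beta/2}.
\end{equation}
Call a vertex \emph{bad} if it is an endpoint of a broken edge, and call $x,y$ $*$-adjacent if $|x-y|=1$. For $\delta\leq 1$, any $k$ given vertices are all bad with probability at most $(2d)^k\delta^{k/2}$. By counting paths, if $\beta_0$ is large then almost surely all $*$-connected components of bad vertices are finite.

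We now use the following fact, see \cite[Lemma 2.23]{Kes} or \cite{Tim}. Let $K\subset\ZZ^d$ be finite and $*$-connected. Let $S$ be the set of vertices outside $K$ that are $*$-adjacent to $K$ and can be joined to infinity by a nearest-neighbour path avoiding $K$. Then $S$ is connected in the nearest-neighbour sense. Take for $K$ the union of $\Lambda_n$ and the bad components meeting $\Lambda_{n+1}$. Then $S$ contains no bad vertex, so $\sigma$ is constant on $S$. Also, $S$ meets every infinite self-avoiding path starting in $\Lambda_n$. As $n$ is arbitrary, there is at most one infinite \emph{spin cluster}, that is, maximal connected set of constant spin.

If the spin cluster of the origin is finite, then in a fixed coordinate plane the origin is surrounded by a dual circuit crossing only broken edges. By \eqref{eq: peierls}, this has probability at most $\sum_{k\geq 4}k3^k\delta^k$, which is at most $1/4$ if $\beta_0$ is large. By ergodicity, there is almost surely an infinite spin cluster, and its spin $s$ is deterministic. Moreover $\mu^+[\sigma_0=s]\geq 3/4$. Since $m\geq 0$, we have $s\neq-1$. If $s=1$, then $m\geq 1/2$. If $s=0$, then $\langle\sigma_0^2\rangle^+\leq 1/4$, and $\sigma=0$ on $S$ for all large $n$. There is then no infinite path of non-zero spins, so $m=0$.
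\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}(i) and of $\beta_c<\infty$]
Fix $\Delta$ and a neighbour $x$ of the origin. As $\beta\to\infty$, we have $\langle\sigma_0^2\rangle^+\geq\langle\sigma_0^2\rangle^0_{\{0,x\}}\to 1$. By Proposition~\ref{prop: gap}, $\beta_c<\infty$.

Let $\Delta<\Delta^-(d):=-2d\beta_0-\log(4d)$. At $\beta=\beta_0$, each spin is non-zero with conditional probability at most $2e^{\Delta+2d\beta_0}<1/(2d)$, whatever the other spins are. Hence there is no infinite path of non-zero spins, and $\beta_c\geq\beta_0$. Proposition~\ref{prop: gap} now gives $m(\beta)\geq 1/2$ for all $\beta>\beta_c$, and we conclude by right-continuity.
\end{proof}

\section{Continuity in $d\geq 3$ via the infrared bound}\label{sec: 3d}

The following inequality bounds the magnetisation by the free two-point function.

\begin{prop}\label{prop: four}
Let $\Delta\geq-\log 2$ and $\beta>0$. For every set $A\subset\ZZ^d$ of four vertices,
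\[
m^4\leq\sum_{\{x,y\}\subset A}\langle\sigma_x\sigma_y\rangle^0,
\]
where the sum is over the six pairs of distinct vertices.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: main}(ii) for $d\geq 3$, assuming Proposition~\ref{prop: four}]
We first recall how \eqref{eq: GD} yields the infrared bound. Let $\mathcal L$ be the graph Laplacian, normalised by $f\cdot\mathcal Lf=\sum_e(\nabla_ef)^2$. Its Green function $\mathcal G(x,y)$ is finite and tends to $0$ as $|x-y|\to\infty$, since $d\geq 3$.

Let $\beta<\beta_c$, and let $u$ be the uniform probability measure on a box $S$. For large $n$, let $f_n$ solve $\mathcal Lf_n=u$ in $\Lambda_n$ and vanish outside. Then $\mathcal Lf_n=u-u_n$ on $\ZZ^d$, where $u_n$ is a probability measure on $\partial\Lambda_n$. Expanding \eqref{eq: GD} with $g=t\nabla f_n$ to second order in $t$ gives
\[
\big\langle(u\cdot\sigma-u_n\cdot\sigma)^2\big\rangle^+\leq\beta^{-1}\,u\cdot f_n\leq\beta^{-1}\,u\cdot\mathcal Gu.
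\]
The cross term on the left tends to $0$ as $n\to\infty$, by \eqref{eq: mixing} and $m=0$. Therefore
\[
\sum_{x,y\in S}\langle\sigma_x\sigma_y\rangle^0_{U,\beta}\leq\sum_{x,y\in S}\langle\sigma_x\sigma_y\rangle^+_\beta\leq\frac1\beta\sum_{x,y\in S}\mathcal G(x,y)
\]
for every finite $U\supset S$. In the outer inequality, let $\beta\uparrow\beta_c$ and then $U\uparrow\ZZ^d$. Averaging Proposition~\ref{prop: four} over the sets $A\subset S$, we obtain
\[
m(\beta_c)^4\leq\frac{6}{\beta_c\,|S|(|S|-1)}\sum_{x,y\in S}\mathcal G(x,y),
\]
which tends to $0$ as $S\uparrow\ZZ^d$.
\end{proof}

\subsection{Ising representation and currents}

Let $G$ be the graph on $\Lambda_n\times\{0,1\}$ with the following edges. For neighbours $x,y$ and all $i,j$, there is an edge of coupling $\beta/4$ between $(x,i)$ and $(y,j)$. There is also an edge of coupling $(\Delta+\log 2)/2\geq 0$ between $(x,0)$ and $(x,1)$. Let $G^+$ be $G$ with an extra ghost vertex. It is joined to $(x,i)$ with coupling $\beta k_x/2$ whenever $x$ has $k_x\geq 1$ neighbours outside $\Lambda_n$. We call such vertices $(x,i)$ \emph{outlets}.

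For Ising spins $\tau$ on $G$, set $\sigma_x=(\tau_{(x,0)}+\tau_{(x,1)})/2$. Then $\tau_{(x,0)}\tau_{(x,1)}=2\sigma_x^2-1$, and the value $\sigma_x=0$ has two preimages. It follows that $\sigma$ has law $\mu^0_{\Lambda_n}$. On $G^+$, with ghost spin $+1$, it has law $\mu^+_{\Lambda_n}$. Given $\sigma$, the spins $\tau_{(x,0)}$ are independent with means $\sigma_x$. We identify $x$ with $(x,0)$, so that products of $\tau$ and of $\sigma$ over distinct vertices of $\Lambda_n$ have the same expectation.

A current $\n$ assigns a non-negative integer to each edge. Its weight is $w(\n)=\prod_eJ_e^{\n_e}/\n_e!$, and its set of sources $\partial\n$ consists of the vertices where the incident values have odd sum. For $A\subset\Lambda_n$ of even size, let $Q_A$ be the measure on pairs of currents, $\n_1$ on $G$ and $\n_2$ on $G^+$, given by
\[
Q_A[\n_1,\n_2]=\frac1Z\,w(\n_1)w(\n_2)\,\mathbf 1[\partial\n_1=\emptyset,\ \partial\n_2=A].
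\]
The constant $Z$ is chosen so that $Q_\emptyset$ is a probability measure. Then $Q_A$ has total mass $\langle\prod_{x\in A}\sigma_x\rangle^+_{\Lambda_n}$. In this section, $\omega$ is the set of edges \emph{of $G$} on which $\n_1+\n_2>0$. The switching lemma \cite{GHS}, in the form of \cite[Lemma 2.2]{ADS}, states that for distinct $x,y\in A$,
\begin{equation}\label{eq: switch}
Q_A[x\conn y\text{ in }\omega]=\langle\sigma_x\sigma_y\rangle^0_{\Lambda_n}\,\Big\langle\prod_{z\in A\setminus\{x,y\}}\sigma_z\Big\rangle^+_{\Lambda_n}.
\end{equation}

\subsection{Counting trifurcations: proof of Proposition~\ref{prop: four}}

\begin{proof}
Suppose that $\delta:=m^4-\sum_{\{x,y\}\subset A}\langle\sigma_x\sigma_y\rangle^0$ is positive. Fix a box $B\supset A$, and translate $A$ and $B$ together to any position with $B\subset\Lambda_{n-1}$. Let $F$ be the set of edges of $G$ with both endpoints in $B=B\times\{0\}$. Let $\mathcal T_B$ be the event that at least three components of $\omega\setminus F$ contain both a vertex of $B$ and an outlet.

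By the Griffiths inequalities, $Q_A$ has mass at least $m^4$. By \eqref{eq: switch}, the event that the four vertices of $A$ lie in distinct components of $\omega$ has mass at least $\delta$. On this event each of these components contains exactly one source, so by parity it contains an outlet. Following a path from that outlet until it first meets $B$, we see that $\mathcal T_B$ occurs. Thus $Q_A[\mathcal T_B]\geq\delta$.

Next we remove the sources. Choose $P\subset F$ whose vertices of odd degree are exactly those of $A$. Fix $\n_1$, the values of $\n_2$ outside $F$, and the parities of $\n_2$ on $F$. The sum over the values on $F$ contributes a factor at most $(\cosh\frac\beta4)^{|F|}$. Now reverse the parities on $P$, and sum over strictly positive values on $F$ only. This produces currents without sources and contributes a factor at least $(\cosh\frac\beta4-1)^{|F|}$. Since $\mathcal T_B$ does not depend on the values on $F$,
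\begin{equation}\label{eq: trif}
Q_\emptyset[\mathcal T_B,\ F\subset\omega]\geq\big(1-1/\cosh\tfrac\beta4\big)^{|F|}\,\delta.
\end{equation}

We finish with the counting argument of Burton and Keane \cite{BK}. Place order $n^d$ disjoint translates of $B$ in $\Lambda_{n-1}$, and contract to a point each translate for which the event in \eqref{eq: trif} occurs. Each such point separates three outlets of its component from one another. Take a spanning forest of the contracted graph, and keep only its paths between outlets. In the resulting forest the leaves are outlets, and every contracted box has degree at least $3$. So there are at most as many contracted boxes as outlets, that is, $O(n^{d-1})$. For large $n$ this contradicts \eqref{eq: trif}, whose right-hand side depends neither on $n$ nor on the position of $B$.
\end{proof}

\section{A square-root trick for boundary conditions}\label{sec: sqrt}

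The main result of this section holds in every dimension.

\begin{prop}\label{prop: sqrt}
Let $\Delta\geq-\log 4$ and suppose that $m>0$. For all $N\geq 1$ and $\eps\in(0,1)$, there exists $\rho\geq 1$ with the following property. For every finite $U\supset\Lambda_\rho$ and every partition of $\partial U$ into sets $A_1,\dots,A_N$, some possibly empty,
\[
\max_{1\leq j\leq N}\varphi^{A_j}_U[\Lambda_\rho\conn A_j]\geq 1-\eps.
\]
\end{prop}

For $W$ finite and disjoint sets $A,B\subset W^c$, define
\[
\Phi_W(A,B)=\log Z_W^{\mathbf 1_A+\mathbf 1_B}-\log Z_W^{\mathbf 1_A-\mathbf 1_B}.
\]
Consider the model on $W$ with two Ising vertices, obtained by merging $A$ and by merging $B$. Their spins differ with probability $1/(1+e^{\Phi_W(A,B)})$. Since distinct open clusters have independent signs, in this model
\begin{equation}\label{eq: odds}
\mathbb P[\text{$A$ is not connected to $B$}]\leq 2e^{-\Phi_W(A,B)}.
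\end{equation}
The condition $\Delta\geq-\log 4$ enters the planar proof only through the next lemma.

\begin{lem}\label{lem: subadd}
Let $\Delta\geq-\log 4$, and let $A_1,\dots,A_N,B\subset W^c$ be disjoint. Then
\[
\Phi_W(A_1\cup\dots\cup A_N,B)\leq\sum_{j=1}^N\Phi_W(A_j,B).
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop: sqrt}, assuming Lemma~\ref{lem: subadd}]
We first show that
\begin{equation}\label{eq: kappa}
\kappa_r:=\frac{\mu^+[\sigma=-1\text{ on }\Lambda_r]}{\mu^+[\sigma=1\text{ on }\Lambda_r]}\longrightarrow 0\qquad\text{as }r\to\infty.
\end{equation}
For finite $\Lambda\supset\Lambda_r$, the measure $\mu^-_\Lambda$ has a decreasing density $f$ with respect to $\mu^+_\Lambda$. By symmetry,
\[
\frac{\mu^+_\Lambda[\sigma=-\eta\text{ on }\Lambda_r]}{\mu^+_\Lambda[\sigma=\eta\text{ on }\Lambda_r]}=\mu^+_\Lambda[f\mid\sigma=\eta\text{ on }\Lambda_r],
\]
and by FKG this is smallest for $\eta\equiv 1$. Let $\Lambda\uparrow\ZZ^d$ and sum over the $\eta$ with positive total spin. With $M=\sum_{x\in\Lambda_r}\sigma_x$, we get $\kappa_r\,\mu^+[M>0]\leq\mu^+[M<0]$. Since $m>0$, \eqref{eq: kappa} follows from the ergodic theorem.

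Fix $r\geq 1$ with $\kappa_r<(\eps/4)^N$. Call a box \emph{open} if all edges between its vertices are open, and fix $k$ such that $(1-\varphi^0_{\Lambda_r}[\Lambda_r\text{ is open}])^k\leq\eps/2$. Let $B_1,\dots,B_{Nk}$ be translates of $\Lambda_r$, with union $K$. Let $\rho$ be such that $K\subset\Lambda_{\rho-1}$, let $U\supset\Lambda_\rho$, and put $W=U\setminus K$. Then
\[
e^{-\Phi_W(\partial U,B_i)}=\frac{\mu^+_U[\sigma=-1\text{ on }B_i,\ \sigma=0\text{ on }K\setminus B_i]}{\mu^+_U[\sigma=1\text{ on }B_i,\ \sigma=0\text{ on }K\setminus B_i]}.
\]
As $\rho\to\infty$, this converges to the same ratio for $\mu^+$, uniformly in $U$. The probability that $\sigma=0$ on $K\setminus B_i$ is bounded below independently of the positions of the boxes. So by \eqref{eq: mixing}, the limiting ratio tends to $\kappa_r$ as the boxes are moved apart. We may therefore fix the boxes, and then $\rho$, so that
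\[
\Phi_W(\partial U,B_i)\geq N\log(4/\eps)\qquad\text{for all $i$ and all $U\supset\Lambda_\rho$}.
\]
By Lemma~\ref{lem: subadd}, for each $i$ there is a $j$ such that $\Phi_W(A_j,B_i)\geq\log(4/\eps)$. One value of $j$ must work for a set $I$ of at least $k$ indices $i$.

Consider $\varphi^{A_j}_U$ for this $j$. By \eqref{eq: indep}, with probability at least $1-\eps/2$ some box $B_i$ with $i\in I$ is open. Condition on a configuration off $W$ for which this happens, and select such an $i$. By the Markov property and Lemma~\ref{lem: mon}, the conditional law dominates that of the model on $W$ whose only Ising vertices are $A_j$ and $B_i$. By \eqref{eq: odds}, $B_i$ is then connected to $A_j$ with conditional probability at least $1-\eps/2$. Since $B_i\subset\Lambda_\rho$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: subadd}]
A boundary condition acts as a magnetic field on $W$. For $h\in\RR^W$, let $Z(h)$ and $\langle\cdot\rangle_h$ refer to the model on $W$ with zero boundary condition and additional weight $e^{h\cdot\sigma}$. Let $b\geq 0$ be the field created by $\mathbf 1_B$, and set $F(h)=\log Z(h+b)-\log Z(h-b)$. We must show that $F$ is subadditive on $[0,\infty)^W$. As $F(0)=0$, it suffices to prove that for $h\geq 0$ and all $x,y\in W$,
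\begin{equation}\label{eq: GHS}
-\partial_x\partial_yF(h)=\langle\sigma_x;\sigma_y\rangle_{h-b}-\langle\sigma_x;\sigma_y\rangle_{h+b}\geq 0,
\end{equation}
where the semicolon denotes covariance. We follow \cite{EM,EMN}.

Take four independent configurations, $\sigma^1,\sigma^2$ in the field $h+b$ and $\sigma^3,\sigma^4$ in the field $h-b$. At each vertex, make the orthogonal change of variables
\[
\begin{pmatrix}\xi^1\\ \xi^2\\ \xi^3\\ \xi^4\end{pmatrix}
=\frac12\begin{pmatrix}1&1&1&1\\ 1&1&-1&-1\\ 1&-1&1&-1\\ -1&1&1&-1\end{pmatrix}
\begin{pmatrix}\sigma^1\\ \sigma^2\\ \sigma^3\\ \sigma^4\end{pmatrix}.
\]
Since $\sigma^3-\sigma^4=\xi^3+\xi^4$ and $\sigma^1-\sigma^2=\xi^3-\xi^4$, the difference in \eqref{eq: GHS} is the expectation of $\xi^3_x\xi^4_y+\xi^4_x\xi^3_y$. The joint weight is
\[
\exp\Big(\beta\sum_{zz'}\xi_z\cdot\xi_{z'}+2h\cdot\xi^1+2b\cdot\xi^2\Big)
\]
times a product of single-site measures, the sum being over the edges inside $W$. All coefficients in the exponent are non-negative. Expanding the exponential, it is enough to check that every moment of the single-site measure of $\xi$ is non-negative.

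Put $u=e^\Delta\geq 1/4$. If exactly $j$ of the four spins are non-zero, the weight is $u^j$, and $\xi$ takes once each of the following values:
\begin{center}
\begin{tabular}{cl}
$j=0$ & the origin;\\
$j=1$ & the $8$ points $\frac12(\pm1,\pm1,\pm1,\pm1)$ with negative product;\\
$j=2$ & the $24$ permutations of $(\pm1,\pm1,0,0)$;\\
$j=3$ & the $32$ permutations of $\frac12(\pm3,\pm1,\pm1,\pm1)$ with positive product;\\
$j=4$ & the $8$ permutations of $(\pm2,0,0,0)$, and\\
 & the $8$ points $(\pm1,\pm1,\pm1,\pm1)$ with positive product.
\end{tabular}
\end{center}
This measure is invariant under changing the signs of any two coordinates. Hence the moment of $\prod_i(\xi^i)^{k_i}$ vanishes unless all $k_i$ have the same parity. It is non-negative if they are all even. If they are all odd, with sum $k\geq 4$, it equals
\[
8u^4+8u^32^{-k}\sum_{i=1}^43^{k_i}-8u\,2^{-k}\ \geq\ 8u\,2^{-k}\,(16u^3+12u^2-1)\ \geq\ 0. \qedhere
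\]
\end{proof}

\section{Continuity in $d=2$ via growth of crossings}\label{sec: 2d}

Throughout this section $d=2$ and $\Delta\geq-\log 4$, and $\beta$ is such that $m(\beta)>0$. We will find $\beta'<\beta$ with $m(\beta')>0$. The main step is to connect distant boxes under free boundary conditions.

\begin{prop}\label{prop: connect}
For every $\eps>0$, there exist $\rho\geq 1$ and arbitrarily large $v\in\ZZ^2$ such that
\[
\varphi^0_{\Lambda_{5|v|}}[\Lambda_\rho\conn\Lambda_\rho(v)]\geq 1-\eps.
\]
\end{prop}

\subsection{From one scale to the next}

For $n\geq 1$, put $\ell=50n$, and let $\mathcal H_n$ be the event that $[0,n]\times[-\ell,0]$ contains an open left-right crossing. Define two rows of targets by $T_t=\{(in,t):|i|\leq 250\}$ for $t\in\{\ell,4\ell\}$. Let $\mathcal E_{n,\rho}$ be the event that $\Lambda_\rho(w)\conn\Lambda_\rho(w')$ for some $w\in T_\ell$ and $w'\in T_{4\ell}$.

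\begin{lem}\label{lem: growth}
For every $\eps\in(0,1/4)$, there exists $\rho\geq 1$ such that, whenever $\ell>\rho$,
\[
\varphi^0_{\Lambda_{10\ell}}[\mathcal E_{n,\rho}]\geq(1-2\eps)\,\varphi^0_{\Lambda_{10\ell}}[\mathcal H_n].
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop: connect}, assuming Lemma~\ref{lem: growth}]
Let $a(n)>0$ be the probability under $\varphi^0_{\Lambda_{12n}}$ that the lines $\{x_1=0\}$ and $\{x_1=n\}$ are connected. The translates of $\Lambda_{12n}$ centred at $(0,-12n)$ and $(0,-38n)$ are disjoint, and a connection between these lines in either of them implies $\mathcal H_n$. By \eqref{eq: indep},
\[
\varphi^0_{\Lambda_{10\ell}}[\mathcal H_n]\geq 1-(1-a(n))^2.
\]
On the other hand, for $\ell>\rho$ the event $\mathcal E_{n,\rho}$ implies that $\{x_2=2\ell\}$ is connected to $\{x_2=3\ell\}$. Also, $\Lambda_{10\ell}$ lies in the translate of $\Lambda_{12\ell}$ centred at $(0,2\ell)$. By symmetry and Lemma~\ref{lem: growth}, for all large $n$,
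\begin{equation}\label{eq: rec}
a(50n)\geq\varphi^0_{\Lambda_{10\ell}}[\mathcal E_{n,\rho}]\geq(1-2\eps)\,a(n)\,(2-a(n)).
\end{equation}
The map $s\mapsto(1-2\eps)s(2-s)$ is increasing on $[0,1]$. From any positive starting point, its iterates converge to $2-1/(1-2\eps)$. As $\eps$ is arbitrary, we conclude that $a(50^k)\to 1$.

Now fix $\eps$ and the corresponding $\rho$. By \eqref{eq: rec}, $\mathcal E_{n,\rho}$ has probability at least $1-3\eps$ for $n=50^k$ and $k$ large. It is a union of $501^2$ increasing events. By positive association, one of them, say $\{\Lambda_\rho(w)\conn\Lambda_\rho(w')\}$, has probability at least $1-(3\eps)^{1/501^2}$. Put $v=w'-w$. Then $|v|\geq 3\ell$ and $|w|\leq 5\ell$, so $\Lambda_{10\ell}\subset\Lambda_{5|v|}(w)$. The proposition follows by enlarging the domain, translating by $-w$, and renaming $\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: growth}]
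Take $\rho$ from Proposition~\ref{prop: sqrt} with $N=2000$. Condition on $\mathcal H_n$ and on the lowest open crossing being a given path $\gamma$. It suffices to show, for each $t\in\{\ell,4\ell\}$, that with conditional probability at least $1-\eps$ the path $\gamma$ is connected to $\Lambda_\rho(w)$ for some $w\in T_t$.

Let $V_0$ be the set of vertices of the strip $[0,n]\times\ZZ$ that can be joined to $\{x_2=1\}$ within the strip without meeting $\gamma$. The conditioning involves only edges on or below $\gamma$, whose endpoints lie in the strip but not in $V_0$. For $j\in\ZZ$, let $g_j$ be the map
\[
(x_1,x_2)\mapsto(x_1+jn,\,x_2)\ \text{ if $j$ is even},\qquad(x_1,x_2)\mapsto((j+1)n-x_1,\,x_2)\ \text{ if $j$ is odd}.
\]
These maps form the group generated by the reflections in the two sides of the strip. Set $V=\bigcup_jg_jV_0$. This set is invariant under each $g_j$, its intersection with the strip is $V_0$, and
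\[
\{x_2>0\}\subset V\subset\{x_2>-\ell\},\qquad\partial V\subset\bigcup_jg_j\gamma.
\]
In particular, the conditioning involves no edge with an endpoint in $V$.

Let $z=(0,t)$, let $\theta$ be the rotation by $\pi/2$ about $z$, and put
\[
U=V\cap\theta V\cap\theta^2V\cap\theta^3V.
\]
Then $\Lambda_{\ell-1}(z)\subset U\subset\Lambda_{5\ell-1}(z)$. Since $5\ell=250n$, the boundary $\partial U$ is covered by the $2000$ paths $\theta^kg_j\gamma$ with $0\leq k\leq 3$ and $-250\leq j<250$. Partition $\partial U$ accordingly. Proposition~\ref{prop: sqrt} gives $k$, $j$ and $A\subset\theta^kg_j\gamma$ such that
\[
\varphi^A_U[\Lambda_\rho(z)\conn A]\geq 1-\eps.
\]
Apply the lattice symmetry $g_j^{-1}\theta^{-k}$. It sends $A$ to a set $A'\subset\gamma$, and $z$ to a point $w\in T_t$. It sends $U$ to $U'=g_j^{-1}U$, which is contained in $V\cap\Lambda_{10\ell}$. Thus
\[
\varphi^{A'}_{U'}[\Lambda_\rho(w)\conn A']\geq 1-\eps.
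\]
The event that $\gamma$ is the lowest open crossing is determined by the configuration off $U'$. On this event, $A'$ lies in one open cluster of that configuration. Corollary~\ref{cor: comp} gives the required conditional bound.
\end{proof}

\subsection{A finite-size criterion}

It remains to glue the connections of Proposition~\ref{prop: connect}, which we do with circuits. Write $v^\perp$ for the rotation of $v$ by $\pi/2$.

\begin{lem}\label{lem: circuits}
For all $\rho\geq 1$ and $\eps>0$, there exists $R>\rho$ such that
\[
\varphi^0_{\Lambda_R}[\text{there is an open circuit surrounding }\Lambda_\rho]\geq 1-\eps.
\]
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop: connect} with $\eps=1/2$, and require in addition that the two boxes in its statement be open. By positive association, there are $c>0$ and arbitrarily large $v$ such that $\varphi^0_{\Lambda_{5|v|}}[0\conn v]\geq c$.

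For such a $v$, list in cyclic order the $80$ points $z=iv+jv^\perp$ with $\max(|i|,|j|)=10$. They satisfy $7|v|<|z|\leq 20|v|$, so each box $\Lambda_{5|v|}(z)$ lies in the annulus $\Lambda_{25|v|}\setminus\Lambda_{2|v|}$. Under the free measure of this annulus, with probability at least $c^{80}$, each $z$ is connected to the next point inside $\Lambda_{5|v|}(z)$. Each of these paths can be straightened within its box, so together they wind once around $\Lambda_{2|v|}$. Hence they contain a circuit surrounding it. The lemma follows by applying \eqref{eq: indep} to many disjoint annuli of this form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}(ii) for $d=2$]
Let $\eps>0$ be a small absolute constant. Take $\rho$ from Proposition~\ref{prop: connect}, then $R$ from Lemma~\ref{lem: circuits}, and then $v$ from Proposition~\ref{prop: connect} with $|v|>2R$. Consider the square lattice $\mathbb L=\ZZ v+\ZZ v^\perp$. Call an edge $\{z,z'\}$ of $\mathbb L$, with $z'-z\in\{v,v^\perp\}$, \emph{good} if
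\begin{itemize}
\item $\Lambda_\rho(z)$ is connected to $\Lambda_\rho(z')$ inside $\Lambda_{5|v|}(z)$, and
\item for both $y\in\{z,z'\}$, an open circuit in $\Lambda_R(y)$ surrounds $\Lambda_\rho(y)$.
\end{itemize}
The open paths of two good edges with a common endpoint $y$ both meet the circuit at $y$. So a path of good edges from $0$ to $z$ implies $\Lambda_\rho\conn\Lambda_\rho(z)$.

Being good is an increasing event, and it has probability at least $1-3\eps$ under $\varphi^0_{\Lambda_{5|v|}(z)}$. By continuity in a finite box, the probability is at least $1-4\eps$ at some $\beta'<\beta$. There is an absolute constant $C$ such that, among any $k$ edges of $\mathbb L$, at least $k/C$ have pairwise disjoint boxes $\Lambda_{5|v|}(z)$. By \eqref{eq: indep}, the probability under $\varphi^0_{\Lambda,\beta'}$ that none of the $k$ edges is good is at most $(4\eps)^{k/C}$, provided $\Lambda$ contains their boxes.

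Choose $\eps$ so that $\sum_{k\geq 4}k3^k(4\eps)^{k/C}\leq 1/2$. The Peierls argument on $\mathbb L$ then shows that $\varphi^0_{\Lambda,\beta'}[\Lambda_\rho\conn\partial\Lambda_L]\geq 1/2$ for every $L>\rho$ and every sufficiently large $\Lambda$. By Corollary~\ref{cor: comp},
\[
\frac12\leq\varphi^1_{\Lambda_L,\beta'}[\Lambda_\rho\conn\partial\Lambda_L]\leq\sum_{x\in\Lambda_\rho}\langle\sigma_x\rangle^+_{\Lambda_L,\beta'}.
\]
Letting $L\to\infty$ gives $m(\beta')>0$. Thus $m(\beta)>0$ implies $\beta>\beta_c$, and so $m(\beta_c)=0$.
\end{proof}

\end{document}
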